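\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Convergence to self-similar solutions by comparison]
{Anisotropic mean curvature flow of Lipschitz graphs:
convergence to self-similar solutions by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Anisotropic mean curvature flow, expanding solutions, level set method, barriers.}

\begin{document}

\begin{abstract}
We give short proofs of the convergence theorems of Cesaroni, Kr\"oner and Novaga
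for entire Lipschitz graphs moving by anisotropic mean curvature. Convergence of the
rescaled flow to an expanding solution follows from the continuity of a single level
set function, and holds for all $o(|x|)$ perturbations of a cone. For regular
anisotropies, one explicit barrier gives the stability of strictly mean convex cones,
and another gives that of hyperplanes. No regularity theory, energy estimate or
compactness theorem for solutions is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E_t\subseteq\R^{N+1}$ be a family of sets whose boundaries move with outer normal velocity
\begin{equation}\label{mcf}
V=-\psi(\nu)H_\phi .
\end{equation}
Here $\nu$ is the outer normal, $\psi$ is a mobility, and
$H_\phi=\dive_\tau\nabla\phi(\nu)$ is the mean curvature associated with a possibly
crystalline surface tension $\phi$. If $E_0$ is the subgraph of a Lipschitz function
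$u_0$, then $E_t$ is the subgraph of a Lipschitz function $u(\cdot,t)$. If $E_0$ is
also a cone, then $E_t=\sqrt t\,E_1$ is an expanding self-similar solution.

In the isotropic case, the convergence of rescaled graphs to expanding solutions goes
back to Ecker and Huisken \cite{eh} and Stavrou \cite{st}. Stability without rescaling
was proved for mean convex cones by Clutterbuck and Schn\"urer \cite{cs}, and the
fractional flow is treated in \cite{cn}. For \eqref{mcf}, Cesaroni, Kr\"oner and Novaga
proved that the rescaled function
\begin{equation}\label{resc}
\tilde u(y,\tau):=e^{-\tau}u\Big(e^\tau y,\frac{e^{2\tau}-1}{2}\Big)
\end{equation}
converges to an expanding profile when $u_0$ differs from a cone by
$O(|x|^{1-\delta})$ \cite[Theorem 3.4]{ckn}. For regular $\phi$ they also proved that
strictly mean convex cones and hyperplanes are stable without rescaling
\cite[Theorems 4.3 and 5.2]{ckn}. We reprove all three theorems. The only results we
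quote are the well-posedness of the flow and the comparison principle, stated in
Section \ref{secpre}.

In Section \ref{secresc} we prove the main result, the convergence of \eqref{resc}.
As is classical, we write the long time limit as a limit of parabolic dilations. We
then trap all the dilated flows between level sets of one solution of the level set
equation. This replaces the cut-off, the auxiliary flows, the H\"older estimate in time
and the stability theorem used in \cite{ckn,cn}. No rate of sublinearity is needed.

In Section \ref{seccone} we turn to mean convex cones. Following \cite{cs,ckn}, we
enclose the flow between two time translates of the expanding solution. In those papers
one first shows, using regularity theory, that this solution leaves the vertex, and one
then glues it to a stationary barrier. In \cite{ckn} that barrier is the cone with a
compactly supported dent. We let the depth of the dent vary linearly in time, so that
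it turns into a bump, and this yields both bounds at once. We also obtain uniform
convergence without the H\"older assumptions on $\nabla^2\phi$ and $\psi$ made in \cite{ckn}.

In Section \ref{sechyp} we treat hyperplanes. A Gaussian takes the place of the Wulff
shapes, periodic solutions and energy estimates of \cite{ckn}. Gaussian barriers are a
standard tool for uniformly parabolic equations. For the isotropic flow, a proof based
on the heat kernel, due to Huisken, is given in \cite[Appendix A]{cs}.

\section{Preliminaries on the flow}\label{secpre}

As in \cite{ckn}, the functions $\phi,\psi:\R^{N+1}\to[0,+\infty)$ are continuous,
positively $1$-homogeneous and positive away from the origin, and $\phi$ is convex.
Moreover, one of the following holds:
\begin{align}
&\phi\in C^2(\R^{N+1}\setminus\{0\})\text{ and $\phi^2$ is uniformly convex,}\label{regular}\\
&\psi\text{ is convex.}\label{convex}
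\end{align}
The flow is defined through the level set equation
\begin{equation}\label{level}
U_t=\psi(\nabla U)\dive\big(\nabla\phi(\nabla U)\big),\qquad U(\cdot,0)=U_0 .
\end{equation}
Solutions are understood in the viscosity sense under \eqref{regular}, and in the sense
of \cite{cmnp1,cmnp2} under \eqref{convex}. (These two papers are written for norms;
evenness is not used in our arguments.) Both notions are invariant under translations,
addition of constants, and the dilations $U\mapsto\lambda^{-1}U(\lambda p,\lambda^2t)$.

The next statement says that the level set flow is well defined. We refer to
\cite{bss,is} and \cite[Chapter 4]{giga} in case \eqref{regular}, and to
\cite[Sections 4 and 5]{cmnp1} in case \eqref{convex}.

\begin{theorem}\label{wp}
For every uniformly continuous $U_0$, problem \eqref{level} has a unique solution $U$,
which is continuous on $\R^{N+1}\times[0,+\infty)$. If $U_0\le V_0$, the corresponding
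solutions satisfy $U\le V$. The sets $E_t^+:=\{U(\cdot,t)\le0\}$ and
$E_t^-:=\{U(\cdot,t)<0\}$ depend only on $\{U_0\le0\}$ and on $\{U_0<0\}$, respectively.
\end{theorem}

The flow of a closed set $E_0$ is obtained by choosing $U_0$ with $\{U_0\le0\}=E_0$ and
$\{U_0=0\}=\partial E_0$. Applying Theorem \ref{wp} to the datum $\max(U_0,V_0)$ gives
the inclusion principle
\begin{equation}\label{incl}
\{U_0\le0\}\subseteq\{V_0\le0\}\quad\Longrightarrow\quad\{U\le0\}\subseteq\{V\le0\},
\end{equation}
and the same with $<$ in place of $\le$.

Let $u_0:\R^N\to\R$ be Lipschitz and let $U_0(x,z)=z-u_0(x)$. Uniqueness gives
$U(x,z+c,t)=U(x,z,t)+c$. Hence $U=z-u(x,t)$ for a continuous function $u$, which we
call the \emph{flow of $u_0$}. The map $u_0\mapsto u(\cdot,t)$ preserves order and
commutes with translations and addition of constants, so it preserves Lipschitz bounds.
For $\lambda>0$,
\begin{equation}\label{dil}
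u_\lambda(x,t):=\lambda^{-1}u(\lambda x,\lambda^2t)
\quad\text{is the flow of}\quad \lambda^{-1}u_0(\lambda x).
\end{equation}

If \eqref{regular} holds, then $u$ is a viscosity solution of
\begin{equation}\label{graph}
u_t=Q[u]:=\tr\big(A(\nabla u)\nabla^2u\big),\qquad
A(p):=\psi(-p,1)\,\nabla_x^2\phi(-p,1).
\end{equation}
The matrix $A(p)$ is continuous in $p$. It is positive definite, because
$\nabla^2\phi(\xi)\ge0$ has kernel $\R\xi$ and $\xi=(-p,1)$ is not horizontal.
We use the standard comparison principle for \eqref{graph}, see \cite{ggis}, in the
following form. Let $\Omega$ be a ball or $\R^N$. Consider a viscosity subsolution and a
viscosity supersolution which are continuous on $\overline\Omega\times[t_1,t_2]$ and
Lipschitz in $x$, uniformly in $t$. If the first lies below the second on the parabolic
boundary, then it does so everywhere.

\section{Expanding solutions and the limit of the rescaled flow}\label{secresc}

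By a \emph{cone} we mean a Lipschitz, positively $1$-homogeneous function
$\bar u_0:\R^N\to\R$. We write $L$ for its Lipschitz constant and $\bar u$ for its flow.
By \eqref{dil} and uniqueness, $\bar u$ is self-similar:
\begin{equation}\label{self}
\bar u(x,t)=\lambda\,\bar u\Big(\frac x\lambda,\frac t{\lambda^2}\Big)
\qquad\text{for all }\lambda>0 .
\end{equation}
The following theorem contains \cite[Theorem 3.4]{ckn}.

\begin{theorem}\label{main}
Assume \eqref{regular} or \eqref{convex}. Let $\bar u_0$ be a cone, and let $u_0$ be a
Lipschitz function with $u_0(x)-\bar u_0(x)=o(|x|)$ as $|x|\to+\infty$. Then
$u_\lambda\to\bar u$ locally uniformly in $\R^N\times[0,+\infty)$ as
$\lambda\to+\infty$. In particular,
\[
\lim_{\tau\to+\infty}\tilde u(y,\tau)=\bar u\Big(y,\frac12\Big)
\qquad\text{locally uniformly in }\R^N .
\]
\end{theorem}

\begin{proof}
Let $W$ be the solution of \eqref{level} with datum
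\[
W_0:=\arctan q,\qquad q(x,z):=\frac{z-\bar u_0(x)}{1+|x|}.
\]
This datum is Lipschitz, since $|\nabla q|\le1+L+|q|$. It has the same sign as
$z-\bar u_0(x)$, so by Theorem \ref{wp} the function $W$ has the same sign as
$z-\bar u(x,t)$.

The assumption on $u_0$ gives
\[
\eps_\lambda:=\sup_x\frac{|u_\lambda(x,0)-\bar u_0(x)|}{1+|x|}
=\sup_y\frac{|u_0(y)-\bar u_0(y)|}{\lambda+|y|}\longrightarrow0
\qquad\text{as }\lambda\to+\infty .
\]
The inclusions
\begin{equation}\label{trap}
\{W<-\eps_\lambda\}\subseteq\{z<u_\lambda\},\qquad
\{z\le u_\lambda\}\subseteq\{W\le\eps_\lambda\}
\end{equation}
hold at $t=0$, and therefore at all times by \eqref{incl}.

Fix $\delta>0$ and a compact set $K\subset\R^N\times[0,+\infty)$. By continuity there is
$c>0$ such that
\[
W(x,\bar u(x,t)-\delta,t)\le-c,\qquad W(x,\bar u(x,t)+\delta,t)\ge c
\qquad\text{for }(x,t)\in K .
\]
As soon as $\eps_\lambda<c$, \eqref{trap} gives $\bar u-\delta<u_\lambda<\bar u+\delta$
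on $K$. The last assertion follows because
$\tilde u(y,\tau)=u_{e^\tau}\big(y,\frac12(1-e^{-2\tau})\big)$.
\end{proof}

\begin{remark}
The growth condition is necessary for the first assertion: at $t=0$, the convergence
$u_\lambda\to\bar u$ on the unit sphere says precisely that $u_0-\bar u_0=o(|x|)$.
\end{remark}

\section{Stability of solutions issuing from mean convex cones}\label{seccone}

Throughout this section \eqref{regular} holds, and $\bar u_0$ is a cone such that
\begin{equation}\label{mc}
\bar u_0\in C^2(\R^N\setminus\{0\}),\qquad
h:=Q[\bar u_0]>0\quad\text{in }\R^N\setminus\{0\}.
\end{equation}
This is the strict mean convexity assumed in \cite{ckn}, except that we require nothing
at the vertex. Note that $h$ is homogeneous of degree $-1$.

We begin with the barrier. Fix a smooth $\chi:\R^N\to[0,1]$ with $\chi=1$ in $B_1$ and
$\chi=0$ outside $B_2$.

\begin{lemma}\label{bump}
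There is $\eps>0$ such that, for every $\lambda>0$, the function
\[
b(x,t):=\bar u_0(x)+\frac{\eps t}{\lambda}\,\chi\Big(\frac x\lambda\Big)
\]
is a viscosity subsolution of \eqref{graph} in $\R^N\times(-\lambda^2,\lambda^2)$.
\end{lemma}

\begin{proof}
By scaling we may take $\lambda=1$. For $x\ne0$ we have $Q[b]=h$, except on the compact
annulus $1\le|x|\le2$. There $Q[b]\to h$ as $\eps\to0$, uniformly in $x$ and in
$|t|\le1$. Since $h$ has a positive lower bound on $\overline B_2\setminus\{0\}$, for
small $\eps$ we get $b_t=\eps\chi\le Q[b]$ at every $x\neq0$.

At $x=0$ no smooth function touches $b$ from above. Otherwise, by homogeneity,
$\bar u_0\le\ell$ for some linear function $\ell$. Let $m\ge0$ be the minimum of
$\ell-\bar u_0$ on the unit sphere, attained at $e$. The concave function
$\ell(x)-m|x|$ then touches $\bar u_0$ from above at $e$. This gives $h(e)\le0$,
contradicting \eqref{mc}.
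\end{proof}

Next we check that a time shift of $\bar u$ is eventually negligible. For locally
uniform convergence, the first estimate in the proof is enough.

\begin{lemma}\label{shift}
For every $T>0$ we have $\|\bar u(\cdot,t+T)-\bar u(\cdot,t)\|_\infty\to0$ as
$t\to+\infty$.
\end{lemma}

\begin{proof}
By \eqref{self}, $\bar u(x,r^2)=rf(x/r)$, where $f:=\bar u(\cdot,1)$ is $L$-Lipschitz.
The derivative of $rf(x/r)$ in $r$ is bounded in absolute value by $|f(0)|+2L|x|/r$
for a.e.\ $r$. Since $\sqrt{t+T}-\sqrt t\le T/(2\sqrt t)$, we obtain
\begin{equation}\label{near}
|\bar u(x,t+T)-\bar u(x,t)|\le T\Big(\frac{|f(0)|}{2\sqrt t}+\frac{L|x|}{t}\Big).
\end{equation}

For large $|x|$ we use that $h$ is the initial velocity of $\bar u$:
\begin{equation}\label{speed}
\bar u(e,s)=\bar u_0(e)+s\,h(e)+o(s)
\qquad\text{as }s\to0^+,\text{ uniformly for }|e|=1 .
\end{equation}
To prove this, fix $\gamma>0$ and set
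$w^\pm(x,s):=\bar u_0(x)+s\,h(e)\pm(\gamma s+\rho|x-e|^2)$. For a small
$\rho\in(0,\frac12)$, independent of $e$, we have $|Q[w^\pm]-h(e)|\le\gamma$ in
$B_\rho(e)$. Thus $w^-$ is a subsolution and $w^+$ is a supersolution in this ball. By
continuity of $\bar u$ there is $s_0>0$, independent of $e$, such that
$w^-\le\bar u\le w^+$ on the parabolic boundary of $B_\rho(e)\times(0,s_0)$. By
comparison the same holds at $x=e$, which proves \eqref{speed}.

Now fix $\eta>0$ and let $t\to+\infty$. In the region $|x|\ge\eta t$, the ratio $t/|x|$
is bounded and $t/|x|^2\to0$. So \eqref{speed}, together with \eqref{self} for
$\lambda=|x|$, gives
\[
\bar u(x,t+T)-\bar u(x,t)=T\,h(x)+o\Big(\frac t{|x|}\Big)\longrightarrow0
\]
uniformly in this region. In the region $|x|\le\eta t$, the right-hand side of
\eqref{near} is at most $TL\eta+o(1)$. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

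We now obtain \cite[Theorem 4.3]{ckn}, with uniform convergence in all cases.

\begin{theorem}\label{cones}
Assume \eqref{regular} and \eqref{mc}. Let $u_0$ be a Lipschitz function with
$u_0(x)-\bar u_0(x)\to0$ as $|x|\to+\infty$. Then
\[
\lim_{t\to+\infty}\|u(\cdot,t)-\bar u(\cdot,t)\|_\infty=0 .
\]
\end{theorem}

\begin{proof}
Given $\delta>0$, take $\lambda$ so large that $|u_0-\bar u_0|\le\delta$ outside
$B_\lambda$ and $\|u_0-\bar u_0\|_\infty\le\eps\lambda$. With $T:=\lambda^2$, the
subsolution of Lemma \ref{bump} satisfies
\[
b(\cdot,-T)-\delta\le u_0\le b(\cdot,T)+\delta,\qquad b(\cdot,0)=\bar u_0 .
\]
Comparing $b$ with $u(\cdot,\cdot+T)+\delta$ on $[-T,0]$, we get
$\bar u_0\le u(\cdot,T)+\delta$. Comparing $b$ with $\bar u$ on $[0,T]$, we get
$u_0\le\bar u(\cdot,T)+\delta$. The flow preserves these two inequalities, so
\[
\bar u(\cdot,t-T)-\delta\le u(\cdot,t)\le\bar u(\cdot,t+T)+\delta
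\qquad\text{for }t\ge T .
\]
We conclude by Lemma \ref{shift}, since $\delta$ is arbitrary.
\end{proof}

\section{Stability in the flat case}\label{sechyp}

We keep assumption \eqref{regular}. It is preserved by rotations, so we may choose
coordinates in which a given half-space is $H=\{z\le0\}$. We consider closed sets $E_0$,
not necessarily subgraphs, which are asymptotic to $H$ in the sense that
\begin{equation}\label{flat}
(E_0\,\triangle\,H)\cap\{|z|>\delta\}\quad\text{is bounded for every }\delta>0 .
\end{equation}

\begin{remark}
In \cite[Theorem 5.2]{ckn}, $\partial E_0$ is a Lipschitz surface (which we understand
with uniform constants), and the Hausdorff distance $d_H(E_0\setminus B_R,H\setminus B_R)$
tends to $0$ as $R\to+\infty$. This implies \eqref{flat}. Indeed, $E_0\cap\{z>\delta\}$
is then clearly bounded. By the uniform cone property, each point of
$\{z<-\delta\}\setminus E_0$ lies within distance $\delta$ of the center of a ball
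disjoint from $E_0$, with radius independent of the point. These centers belong to $H$,
so they form a bounded set. Hence the next theorem contains \cite[Theorem 5.2]{ckn}.
\end{remark}

\begin{theorem}\label{planes}
Assume \eqref{regular} and \eqref{flat}. Then $d_H(E_t^\pm,H)\to0$ as $t\to+\infty$.
\end{theorem}

\begin{proof}
Choose $0<\theta\le\Lambda$ such that $\theta I\le A(p)\le\Lambda I$ for $|p|\le1$, and
set $\alpha:=N\theta/(2\Lambda)$. Given $\delta>0$, let $B_R\subset\R^{N+1}$ contain the
set in \eqref{flat}, and define
\[
G(x,t):=2R\Big(\frac s{s+t}\Big)^{\alpha}\exp\Big(-\frac{|x|^2}{4\Lambda(s+t)}\Big).
\]
We have $|\nabla G|\le2R/\sqrt{\Lambda s}$ for $t\ge0$. Fix $s$ so large that
$|\nabla G|\le1$, and that $G(x,0)\ge R$ for $|x|\le R$. For $|p|\le1$,
\[
\tr\big(A(p)\nabla^2G\big)
=G\,\Big(\frac{A(p)x\cdot x}{4\Lambda^2(s+t)^2}-\frac{\tr A(p)}{2\Lambda(s+t)}\Big)
\le G\,\Big(\frac{|x|^2}{4\Lambda(s+t)^2}-\frac{\alpha}{s+t}\Big)=G_t .
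\]
Hence $\delta+G$ is a supersolution of \eqref{graph}, and $-\delta-G$ is a subsolution.
The inclusions
\[
\{z<-\delta-G(x,t)\}\subseteq E_t^-\subseteq E_t^+\subseteq\{z\le\delta+G(x,t)\}
\]
hold at $t=0$ by the choice of $R$ and $s$. They hold for all $t>0$ by \eqref{incl},
applied to the flows of $\pm(\delta+G(\cdot,0))$, and by comparison. Therefore
\[
d_H(E_t^\pm,H)\le\delta+2R\,(1+t/s)^{-\alpha},
\]
and it remains to let $t\to+\infty$ and then $\delta\to0$.
\end{proof}

\end{document}
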